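\documentclass[twocolumn,aps,floatfix]{revtex4}
\usepackage{amssymb} \usepackage{amsmath} \usepackage[T1]{fontenc}

\begin{document}
\title{Bunching in a freely expanding quasi-one-dimensional Bose gas:
a general lower bound, an exact classical-field solution, and the role of solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bunching peak in the density correlations of an elongated Bose
gas after ballistic expansion. Classical-field simulations (K. Gawryluk et
al., Phys. Rev. A 92, 043607 (2015)) found that the peak survives below the
degeneracy temperature and exceeds a Bogoliubov-based prediction. The excess
was ascribed to thermal dark solitons. We prove a lower bound on the peak for
the exact quantum gas, valid for any trap, interaction, atom number and
temperature. For the uniform classical field we obtain the spectrum of density
ripples exactly across the whole crossover from the ideal gas to the
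quasicondensate, and from it the first correction to Bogoliubov theory. We
then show that, at low temperature, erasing all solitons deeper than any fixed
threshold changes the peak by an exponentially small amount. The excess over
the earlier prediction is instead linear in temperature. It comes from a
phonon term, which we give in closed form.
\end{abstract}

\maketitle

The noise in the image of an atomic cloud contains information that is absent
from its mean profile. Since the work of Hanbury Brown and Twiss \cite{HBT},
an excess of coincidences at short distance has been used to tell a chaotic
source from a coherent one. For atoms this test shows bunching in a thermal
cloud and a flat correlation function in a three-dimensional condensate
\cite{Schellekens}.

Elongated gases are less simple. Their phase keeps fluctuating far below the
degeneracy temperature \cite{Petrov}, and free flight converts these
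fluctuations into density ripples \cite{Dettmer}. The ripples can be
calculated for an ideal gas \cite{Gomes}. For a quasicondensate the standard
theory is that of Imambekov et al.\ \cite{Imambekov}, which builds on
Ref.~\cite{Mora} and whose closed formula was corrected in
Ref.~\cite{Schemmer}. It is widely used for thermometry
\cite{Manz,Schemmer}. It assumes small density fluctuations in the trap, so it
does not reach the crossover between the two regimes.

Perrin et al.\ \cite{Perrin} measured the correlations through this crossover.
In their most elongated trap the bunching peak did not decrease on cooling.
Gawryluk, Gajda and Brewczyk \cite{GGB} found similar behavior in
classical-field simulations of $10^3$ atoms and conjectured that it is
generic. Their peak lies above the prediction of Ref.~\cite{Imambekov}, and
they read the difference as a signature of the dark solitons present at
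equilibrium \cite{Karpiuk}. A later study \cite{GBR} gave the same
interpretation to a deviation of the static structure factor from Bogoliubov
theory.

In this paper we treat these questions analytically. We first bound the peak
from below for the trapped quantum gas, Eqs.~(\ref{bound}) and
(\ref{simple}), which shows in what sense its survival is generic. We then
solve the uniform classical-field problem at every temperature,
Eq.~(\ref{exact}), and expand the solution one order beyond Bogoliubov theory,
Eq.~(\ref{table}). Finally we bound the contribution of solitons,
Eq.~(\ref{erase}). The tools are established ones. The first argument is a
form of the Bogoliubov inequality \cite{Hohenberg,DLS}. The second uses the
transfer operator \cite{Scalapino,Castin}, which Bouchoule et al.\
\cite{Bouchoule} applied to two-body momentum correlations. The third combines
an Agmon estimate \cite{Agmon} with a hitting estimate of the type used in
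Ref.~\cite{KV}. To our knowledge the resulting statements about the expanding
gas are new.

We set $\hbar=m=k_B=1$. A gas of $N$ atoms is in canonical equilibrium at
temperature $T$ with the Hamiltonian
$H=\sum_j{\bf p}_j^2/2+W({\bf r}_1,\dots,{\bf r}_N)$. Here $W$ contains the
trap and the interactions and is otherwise arbitrary. As in
Refs.~\cite{Imambekov,GGB}, the flight after release is taken to be ballistic.
The Fourier components of the linear density at time $t$ are then
\begin{equation}
\rho_q(t)=\sum_j e^{-iq(z_j+tp_j)}\,,
\label{rho}
\end{equation}
where $z_j$ and $p_j$ are axial positions and momenta in the trap. We denote
their variance by
$V_q(t)=\langle\rho_q^\dagger\rho_q\rangle-|\langle\rho_q\rangle|^2$.

The camera records the density $n_\sigma(z)$, smoothed with a Gaussian of rms
width $\sigma$. The peak height is
$P=\langle\int n_\sigma^2dz\rangle/\int\langle n_\sigma\rangle^2dz$, with the
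shot-noise term removed from the numerator. By Parseval's identity,
\begin{equation}
P-1=\frac{L}{N^2}\int\frac{dq}{2\pi}\,e^{-q^2\sigma^2}\,[V_q(t)-N]\,,
\label{peak}
\end{equation}
where $L=N^2/\int\langle n_\sigma\rangle^2dz$ is the length of the imaged
cloud. If the radial motion is frozen, the radial factors cancel and $P$ is
the quantity $g^{(2)}(0,0)$ of Ref.~\cite{GGB}.

Our first result is that, for every $q\neq0$ and every $t$,
\begin{equation}
V_q(t)\ \ge\ \frac{4NT}{q^2}\sin^2\!\Big(\frac{q^2t}{2}\Big)|\chi(qt)|^2
+T\,\frac{|R_q(t)|^2}{R_q(0)}\,.
\label{bound}
\end{equation}
Here $\chi(s)=N^{-1}\sum_j\langle e^{-isp_j}\rangle$ is the Fourier transform
of the momentum distribution in the trap. The function
$R_q(t)=-\partial\langle\rho_q(t)\rangle/\partial h$ is the response of the
expanded profile to a weak static potential $he^{iqz}+{\rm c.c.}$ added to the
trap. Thus the right-hand side involves mean one-body quantities only.

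To prove Eq.~(\ref{bound}), let $\pi_k$ be the Boltzmann weights of the
eigenstates of $H$ and put $\delta X=X-\langle X\rangle$. The Duhamel scalar
product \cite{DLS} is
\begin{equation}
(X,Y)=\sum_{k,l}\delta X_{kl}^*\,\delta Y_{kl}\,
\frac{\pi_l-\pi_k}{\ln\pi_l-\ln\pi_k}\,,
\end{equation}
where the fraction means $\pi_k$ when $\pi_l=\pi_k$. The logarithmic mean does
not exceed the arithmetic mean, and $\rho_q(t)$ commutes with its adjoint.
Therefore $V_q(t)\ge(\rho_q(t),\rho_q(t))$. First-order perturbation theory
gives $(\rho_q(0),\rho_q(t))=TR_q(t)$.

Since $\ln\pi_l-\ln\pi_k=(E_k-E_l)/T$, we also have
$([H,X],Y)=T\langle[X^\dagger,Y]\rangle$. We apply this identity to
$D=[H,\rho_q(0)]$, in which $W$ drops out. Using
\[
\big[e^{iqz},e^{-iq(z+tp)}\big]=2i\sin(q^2t/2)\,e^{-iqtp}
\]
and the $f$-sum rule, we find
\begin{align}
(D,\rho_q(t))&=2iNT\sin(q^2t/2)\,\chi(qt)\,,\nonumber\\
(D,D)&=NTq^2\,.
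\end{align}
At $t=0$ the first line shows that $D$ is orthogonal to $\rho_q(0)$. Bessel's
inequality for the projection of $\rho_q(t)$ on these two vectors is
Eq.~(\ref{bound}), and the proof is complete.

The inequality is saturated by the Bogoliubov theory of a uniform gas when the
mode energy is small compared with $T$. In that theory
$\rho_q(t)=\cos(q^2t/2)\rho_q(0)+2iq^{-2}\sin(q^2t/2)D$, so the projection
loses nothing. Read in reverse, Eq.~(\ref{bound}) turns measured ripples and a
measured momentum distribution into an upper limit on $T$ that requires no
model of the interactions.

Inserting Eq.~(\ref{bound}) into Eq.~(\ref{peak}) bounds the peak. For a
simpler, weaker form we drop the response term and use
$|\chi(s)|^2\ge1-s^2\langle p^2\rangle$ and $y^2-y^4/3\le\sin^2y\le y^2$.
These give
\[
V_q\ge NT\big(q^2t^2-\langle p^2\rangle q^4t^4-q^6t^4/12\big)\,.
\]
The Gaussian integrals then yield
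\begin{equation}
P-1\ge\frac1{N_\sigma}\left[\frac{Tt^2}{2\sigma^2}
\Big(1-\frac{3\langle p^2\rangle t^2}{2\sigma^2}-\frac{5t^2}{16\sigma^4}\Big)-1\right],
\label{simple}
\end{equation}
where $N_\sigma=2\sqrt\pi\,\sigma N/L$ is the number of atoms per resolution
cell. In particular, every gas with $T>12\langle p^2\rangle$ shows bunching if
$t^2=\sigma^2/3\langle p^2\rangle$ and $\sigma$ is large enough.

A narrow momentum distribution therefore does not remove the peak. It forces a
peak proportional to $T/N_\sigma$. Repulsion enters Eq.~(\ref{simple}) only
through $\langle p^2\rangle$ and through the length of the cloud, which lowers
$N_\sigma$. The argument makes no reference to the kind of excitations
present.

To go from a bound to the value of the peak we turn to classical fields. We
take a uniform one-dimensional field $\psi=re^{i\theta}$, with no cutoff, and
the Gibbs weight
\begin{equation}
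\exp\Big\{-\frac1T\int dz\,\Big[\frac{|\psi'|^2}2+\frac g2r^4-\mu r^2\Big]\Big\}.
\label{gibbs}
\end{equation}
Shot noise is now absent. With $n=\langle r^2\rangle$, Eq.~(\ref{peak})
becomes
\begin{equation}
P-1=\frac1{n^2}\int\frac{dq}{2\pi}\,e^{-q^2\sigma^2}S(q,t)\,,
\label{peakcl}
\end{equation}
where the ripple spectrum $S$ is $V_q$ per unit length. It is even in $q$, so
we take $q>0$ and write $s=qt$.

The one-body operator in Eq.~(\ref{rho}) is a translation by $s$ combined with
a plane wave. Hence, up to a constant phase, $\rho_q(t)=\int e^{-iqz}O(z)dz$
with $O(z)=\psi^*(z+s)\psi(z)$. This gives the relation of
Ref.~\cite{Imambekov},
\begin{align}
S(q,t)&=\int dx\,e^{-iqx}\,[F(x,s)-G(s)^2]\,,\label{SF}\\
F(x,s)&=\langle\psi^*(0)\psi(s)\psi(x)\psi^*(x+s)\rangle\,,\nonumber
\end{align}
where $G(s)=\langle O\rangle$. The function $F$ is real, even in $x$, and
symmetric under $x\leftrightarrow s$.

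The weight (\ref{gibbs}) is the imaginary-time path integral of a particle
moving in the $\psi$ plane, with $z$ in the role of time. Its Hamiltonian is
the transfer operator \cite{Scalapino,Castin}
\begin{equation}
K=-\frac T2\nabla_\psi^2+\frac{gr^4/2-\mu r^2}{T}-E_0\,.
\end{equation}
The constant $E_0$ is chosen so that the normalized ground state $\Omega$
obeys $K\Omega=0$. Let $K_0$ and $K_1$ be the radial operators for angular
momentum $0$ and $\pm1$. We denote their eigenvalues by
$0=\Delta_0<\Delta_1<\dots$ and $\kappa_0<\kappa_1<\dots$. Let $M_{ab}$ be the
real matrix element of $r$ between level $a$ of $K_0$ and level $b$ of $K_1$.

For $x\ge s$ the fields in $F$ occur along the axis in the order
$\psi^*,\psi,\psi,\psi^*$. The three intervals between them carry angular
momenta $-1,0,1$. Thus $F=\langle v_s|e^{-(x-s)K_0}|v_s\rangle$ with
$v_s=re^{-sK_1}r\Omega$. The symmetry of $F$ covers $0\le x<s$, so for all
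$x\ge0$
\begin{align}
F(x,s)&=\sum_aA_a\big(\min(x,s)\big)^2\,e^{-\Delta_a|x-s|}\,,\label{F}\\
A_a(x)&=\sum_bM_{ab}M_{0b}\,e^{-\kappa_bx}\,.\nonumber
\end{align}
In particular $A_0=G$. Integrating separately over $x<s$ and $x>s$ we obtain
our second result,
\begin{widetext}
\begin{equation}
S(q,t)=2\,{\rm Re}\sum_a\sum_{b,c}M_{0b}M_{ab}M_{ac}M_{0c}
\left[\frac{e^{-\Delta_aqt}-e^{(iq-\kappa_b-\kappa_c)qt}}{\kappa_b+\kappa_c-\Delta_a-iq}
+\frac{e^{(iq-\kappa_b-\kappa_c)qt}}{\Delta_a-iq}\right].
\label{exact}
\end{equation}
\end{widetext}
For $a=0$ the last fraction accounts for the subtraction of $G(s)^2$ on
$0<x<s$.

Equation (\ref{exact}) holds for every temperature, coupling and expansion
time, and it requires only the levels of two radial oscillators. Both known
limits are contained in it. The single term $a=b=c=0$, with $M_{00}^2=n$ and
$\kappa_0=T/2n$, is the quasicondensate formula, Eq.~(B3) of
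Ref.~\cite{Schemmer}. For $g=0$ only $b=c=0$ and $a=0,1$ contribute, with
$M_{00}^2=M_{10}^2=n$ and $\Delta_1=2\kappa_0=2T/n$. The time dependence then
cancels, leaving the ideal-gas spectrum $4nT/(q^2+4T^2/n^2)$.

For classical fields the first term of Eq.~(\ref{bound}) can be made fully
explicit. At fixed $r(z)$, the gradient $\theta'$ is a Gaussian white noise of
strength $T/r^2$. The current $j=r^2\theta'$ therefore has the flat spectrum
$nT$. Gaussian integration by parts gives
$\langle O(z)j(y)\rangle=-iTG(s)$ for $z<y<z+s$, and zero otherwise. The
Cauchy-Schwarz inequality for the Fourier components of $O$ and $j$ then reads
$S\ge4TG(s)^2\sin^2(qs/2)/nq^2$.

Moreover, the norm and the energy of the state $\psi\Omega$ give the sum rules
\begin{equation}
\sum_bM_{0b}^2=n\,,\qquad\sum_b\kappa_bM_{0b}^2=T\,.
\label{sum}
\end{equation}
Jensen's inequality now implies $G(s)\ge ne^{-Ts/n}$, and so
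\begin{equation}
S(q,t)\ge\frac{4nT}{q^2}\sin^2\!\Big(\frac{q^2t}2\Big)\,e^{-2T|q|t/n}\,.
\label{boundcl}
\end{equation}
The coupling does not appear. The proof works for any confining potential in
$r$, including one with a hard wall that forbids $r$ to fall below a given
value. Thus Eq.~(\ref{boundcl}) holds at every temperature even in an ensemble
with no deep solitons.

Next we expand Eq.~(\ref{exact}) at low temperature. From now on $\mu>0$, and
we measure lengths in $\xi=\mu^{-1/2}$, times in $1/\mu$ and densities in
$\mu/g$. One parameter remains,
\begin{equation}
\epsilon=gT/\mu^{3/2}\,,
\end{equation}
and $K=-\epsilon\nabla_\psi^2/2+U-E_0$ with $U=(r^2-1)^2/2\epsilon$ and a
redefined $E_0$.

The radial well at $r=1$ is nondegenerate. For such a well the low eigenvalues
converge to the harmonic ones, and the Rayleigh-Schr\"odinger series in
$\sqrt\epsilon$ for each fixed eigenvalue and eigenvector is asymptotic
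\cite{Simon}. The origin plays no part in this, because the trial functions
are cut off near $r=1$ and $U$ is of order $1/\epsilon$ or larger away from
it.

We absorb $\sqrt r$ into the radial functions and write
$u=r-1=\sqrt\epsilon\,Q/2$, where $Q=\alpha+\alpha^\dagger$ and $\alpha$ is an
oscillator annihilation operator. Up to a constant,
\[
K_0=2\alpha^\dagger\alpha+\frac{\sqrt\epsilon}4Q^3+\frac\epsilon{32}Q^4+O(\epsilon^{3/2})\,.
\]
The textbook shifts for the anharmonic oscillator give $E_0=1+O(\epsilon)$ and
$\Delta_a=2a-\frac34\epsilon\,a(a+1)+O(\epsilon^2)$.

The matrix elements of $u$ between levels of $K_0$ obey the equation of motion
\[
(\Delta_a-\Delta_b)^2u_{ab}=\Big(4u+6u^2+2u^3+\frac{\epsilon^2}{4r^3}\Big)_{ab}\,.
\]
Iterating it from the harmonic values shows that
$u_{ab}=O(\epsilon^{|a-b|/2})$. By parity, corrections come in integer powers
of $\epsilon$. To leading order $u_{aa}=-\frac38\epsilon(2a+1)$,
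$u_{02}=\sqrt2\epsilon/8$ and $u_{12}=\sqrt{\epsilon/2}$. The sum rule
$\sum_a\Delta_au_{0a}^2=\epsilon/2$ then fixes
$u_{01}=\frac12\sqrt\epsilon\,(1+\epsilon/4)$.

It remains to include the centrifugal term
$K_1-K_0=\epsilon/2r^2=\frac\epsilon2(1-2u+3u^2-\dots)$. To first order it
shifts the levels, and it multiplies $u_{ab}$ by
$1+\epsilon/(\Delta_a-\Delta_b)$ for $|a-b|=1$. Altogether,
\begin{align}
&\Delta_1=2-\tfrac32\epsilon\,,\qquad\Delta_2=\kappa_2=4\,,\nonumber\\
&\kappa_0=\tfrac12\epsilon+\tfrac34\epsilon^2\,,\qquad\kappa_1=2-\epsilon\,,\nonumber\\
&M_{00}=1-\tfrac38\epsilon\,,\quad M_{11}=1-\tfrac98\epsilon\,,\quad M_{22}=1\,,\nonumber\\
&M_{01}=\tfrac12\sqrt\epsilon\,(1-\tfrac14\epsilon)\,,\quad
M_{10}=\tfrac12\sqrt\epsilon\,(1+\tfrac34\epsilon)\,,\nonumber\\
&M_{12}=M_{21}=\sqrt{\epsilon/2}\,,\quad M_{02}=M_{20}=\sqrt2\,\epsilon/8\,.
\label{table}
\end{align}
In each entry the error is smaller than the last term shown by a factor of
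order $\epsilon$.

With these values and $a,b,c\le2$, Eq.~(\ref{exact}) gives $S$ with an error
$O(\epsilon^3(1+s)^2)$, uniformly in $q$. To see this, note that the three
levels exhaust the second sum rule in Eq.~(\ref{sum}) through order
$\epsilon^2$, so that $\sum_{b\ge3}\kappa_bM_{0b}^2=O(\epsilon^3)$. Also
$r^2\le C(1+K_1)$ as quadratic forms, where $C$ denotes a constant independent
of $\epsilon$. The levels $b\ge3$ therefore change $v_x$ by
$O(\epsilon^{3/2})$ in norm.

Because $M_{ab}=O(\epsilon^{|a-b|/2})$, these levels change $A_0$, $A_1$ and
$A_2$ by $O(\epsilon^3)$, $O(\epsilon^{5/2})$ and $O(\epsilon^2)$,
respectively. For the same reason $\sum_{a\ge3}A_a^2=O(\epsilon^3)$. Each of
these contributes $O(\epsilon^3)$ to $F$. The $O(\epsilon^2)$ error in
$M_{00}$ enters at that order only through $G(x)^2-G(s)^2$, which supplies a
further factor $O(\epsilon s)$. The remaining errors in Eq.~(\ref{table})
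contribute $O(\epsilon^3(1+s))$. All errors decay exponentially for $x>s$, and
integration over $x$ gives the stated estimate.

Equations (\ref{exact}) and (\ref{table}) thus determine the first correction
to Bogoliubov theory at any fixed expansion time. At $t=0$ they reduce to
\begin{equation}
S=\frac{4\epsilon}{q^2+4}+\epsilon^2\Big[\frac4{q^2+16}-\frac{6q^2}{(q^2+4)^2}\Big]+O(\epsilon^3)\,.
\label{insitu}
\end{equation}
Thermodynamics provides two checks. In the original units the pressure is
$\mu^2/2g-T\sqrt\mu+\dots$, which gives $n=1-\epsilon/2$ in the present ones.
Its second derivative gives $S(0,0)=\epsilon+\epsilon^2/4$, in agreement with
Eq.~(\ref{insitu}). At large $q$, Eq.~(\ref{insitu}) has the required tail
$4\epsilon n/q^2$.

We can now examine the prediction used for comparison in Ref.~\cite{GGB}. To
first order in $\epsilon$ and for $x\ge0$, Eq.~(\ref{F}) gives
\begin{align}
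F-G(s)^2=\epsilon\Big[&\max(s-x,0)+\tfrac12e^{-2x}\nonumber\\
&+\tfrac14\big(e^{-2|x-s|}+e^{-2(x+s)}\big)\Big]\,.
\label{first}
\end{align}
Its Fourier transform is
\begin{equation}
S=4\epsilon\Big[\frac{\sin^2(q^2t/2)}{q^2}+\frac{\cos^2(q^2t/2)}{q^2+4}\Big]\,.
\label{Sfirst}
\end{equation}
This is the classical limit of the mean-field Eq.~(7) of
Ref.~\cite{Imambekov}. At $q^2t=\pi$ it saturates Eq.~(\ref{boundcl}) as
$\epsilon\to0$.

The quasicondensate theory of that paper, however, rests on a different
formula, its Eq.~(25):
\begin{equation}
F\approx n^2\,\frac{g_1(x)^2g_1(s)^2}{g_1(x-s)\,g_1(x+s)}\,,\qquad g_1=G/n\,.
\label{factor}
\end{equation}
This factorization is exact for a Gaussian phase at constant amplitude. At
$s=0$ it gives $F=n^2$, so it assigns no density fluctuations to the trapped
gas. Inserting $\ln g_1=-\epsilon[|x|/2+(1-e^{-2|x|})/4]$ reproduces
Eq.~(\ref{first}) with the opposite sign in the second line. The reason is
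that an amplitude fluctuation enters $\psi$ and $\psi^*$ with the same sign,
whereas a phase fluctuation enters with opposite signs. As a result,
Eq.~(\ref{factor}) misses the term $4\epsilon\cos(q^2t)/(q^2+4)$ in $S$.

To see the effect on the peak, put $w=\sigma^2+it$ and define
\[
{\cal E}(w)=\int\frac{dq}{2\pi}\frac{4e^{-wq^2}}{q^2+4}=e^{4w}{\rm erfc}(2\sqrt w)\,.
\]
Let $P_{\rm f}$ be the peak obtained from Eq.~(\ref{factor}). At fixed $t$ and
$\sigma$, and up to terms $O(\epsilon^2)$,
\begin{align}
P-1&=\epsilon\Big[\frac{2({\rm Re}\sqrt w-\sigma)}{\sqrt\pi}
+\frac{{\cal E}(\sigma^2)+{\rm Re}\,{\cal E}(w)}2\Big],\nonumber\\
P-P_{\rm f}&=\epsilon\,{\rm Re}\,{\cal E}(w)\,.
\label{excess}
\end{align}
The excess is positive for all $t$ and $\sigma$. Indeed,
${\cal E}(w)=\pi^{-1}\int dy\,e^{-y^2}/(2\sqrt w+iy)$ and
${\rm Re}\sqrt w>0$. If $g_1$ is further approximated by a pure exponential,
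both ${\cal E}$ terms are lost and the excess is larger still.

For $\sigma\gg1$ the missing term is negligible when $t\gg\sigma$, as in
typical thermometry. The simulations of Ref.~\cite{GGB} are not in that
regime. With a scattering length of $5.3\,$nm, their parameters give the
Thomas-Fermi values $\mu\approx15.1\,\hbar\omega_z$ and
$\xi\approx2.77\,\mu$m at the trap center. A resolution of $8\,\mu$m and a
flight of $46\,$ms then correspond to $\sigma\approx2.89$ and $t\approx4.38$,
and $T=3.15\,$nK corresponds to $\epsilon\approx0.12$. Equation (\ref{excess})
gives $P-1\approx0.196\,\epsilon$ but $P_{\rm f}-1\approx0.108\,\epsilon$. For
a uniform gas at this density, the factorized theory omits almost half of the
leading phonon contribution.

We finally ask how much the solitons contribute. Fix $0<r_0<1$ and call any
point with $r\le r_0$ a dip. Every dark soliton whose amplitude reaches $r_0$
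contains a dip. We erase the dips from each realization by a
translation-invariant rule $\psi\to\tilde\psi$ of range $d$. The rule is
arbitrary apart from three requirements.

(i) The product $\tilde O(z)=\tilde\psi^*(z+s)\tilde\psi(z)$ depends only on
$\psi$ in $[z-d,z+s+d]$, and not on its global phase.

(ii) If that interval contains no dip, then $\tilde O(z)=O(z)$.

(iii) The new amplitude obeys $r_0\le|\tilde\psi|\le\max(r,1)$.

For example, one may set the amplitude to one and the phase gradient to zero
within a distance $d$ of every dip, keeping both unchanged elsewhere. This
removes the notch together with its phase jump.

Let $\tilde S$ and $\tilde P$ describe the expansion of the erased field. Our
third result is that, for every $0<\delta<1$ and all sufficiently small
$\epsilon$,
\begin{align}
|S-\tilde S|&\le C\,(1+d+|q|t)^2\,e^{-(1-\delta)B(r_0)/\epsilon}\,,\nonumber\\
|P-\tilde P|&\le\frac C\sigma\Big(1+d+\frac t\sigma\Big)^2e^{-(1-\delta)B(r_0)/\epsilon}\,.
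\label{erase}
\end{align}
Here $B(r)=\frac23(1-r)^2(2+r)$, and $C$ depends only on $\delta$ and $r_0$.
The value $B(0)/\epsilon=4/3\epsilon$ is the energy of a black soliton divided
by $T$.

The proof has three steps. We first control the distribution $\Omega^2$ of the
field at one point. For a bounded Lipschitz function $f(r)$, the equation
$K\Omega=0$ implies
$\langle e^f\Omega|K|e^f\Omega\rangle=\frac\epsilon2\langle f'^2e^{2f}\rangle$.
Dropping the kinetic energy on the left gives
\[
\big\langle(U-E_0-\epsilon f'^2/2)\,e^{2f}\big\rangle\le0\,.
\]
Choose $f=(1-\delta)B(r)/2\epsilon$, truncated at a level that is then sent to
infinity. Since $\epsilon f'^2/2\le(1-\delta)U$, we get
$\langle(\delta U-E_0)e^{2f}\rangle\le0$. Where $\delta U\le2E_0$, the
function $f$ is bounded by a constant, because $f\le4U/3$. Elsewhere
$\delta U-E_0\ge\delta U/2\ge E_0$. Therefore
\begin{equation}
\big\langle(1+U)\,e^{2f}\big\rangle\le C\,.
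\label{agmon}
\end{equation}
In particular, every moment of $r$ is bounded uniformly in $\epsilon$.

Second, we bound the probability $p(\ell)$ that an interval of length $\ell$
contains a dip. Let $\tau$ be the distance from its left end to the first dip.
By the Feynman-Kac formula,
${\rm Prob}(\tau>y)=\langle\Omega|e^{-yK_D}|\Omega\rangle$, where $K_D$ is $K$
restricted to $r>r_0$ with a Dirichlet condition. Hence
\[
\langle e^{-\tau/\ell}\rangle=1-\langle\Omega|(1+\ell K_D)^{-1}|\Omega\rangle\,.
\]
The last matrix element is at least
$2\langle\Omega|\phi\rangle-\langle\phi|1+\ell K|\phi\rangle$ for any real
trial function $\phi$ that vanishes for $r\le r_0$. We take
$\phi=(1-\eta)\Omega$ with $\eta=\min(1,e^{f(r)-f(r_0)})$. This gives
$\langle e^{-\tau/\ell}\rangle\le\langle\eta^2\rangle
+\frac12\ell\epsilon\langle\eta'^2\rangle$. With Eq.~(\ref{agmon}),
\begin{equation}
p(\ell)\le e\,\langle e^{-\tau/\ell}\rangle
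\le C(1+\ell)\,e^{-(1-\delta)B(r_0)/\epsilon}\,.
\label{dips}
\end{equation}

Third, put $\ell=s+2d$ and compare the covariance of $O(x)$ and $O(0)$ with
that of $\tilde O(x)$ and $\tilde O(0)$. By (ii), the variables differ only on
an event of probability at most $2p(\ell)$. By (iii), all their moments are
bounded. H\"older's inequality shows that the two covariances differ by at
most $Cp(\ell)^{1-\delta}$.

For $|x|>\ell$ the two intervals are separated by a gap $y=|x|-\ell$. By (i),
each covariance is then a matrix element of $e^{-yK_0}$ between vectors
orthogonal to $\Omega$. The norms of these vectors do not exceed the standard
deviations of the variables. Since $\Delta_1\ge1$ for small $\epsilon$, each
covariance is at most $Ce^{-y}$.

The weighted geometric mean of the two estimates is
$Cp(\ell)^{(1-\delta)^2}e^{-\delta y}$. Integrating over $x$, using
Eq.~(\ref{dips}) and renaming $\delta$, we obtain the first line of
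Eq.~(\ref{erase}). The same estimates give $S\le C(1+s)$,
$|n-\tilde n|\le Cp(2d)^{1-\delta}$ and $\tilde n\ge r_0^2$. The second line
then follows from Eq.~(\ref{peakcl}), which completes the proof.

Solitons of any fixed depth therefore affect no coefficient of the
low-temperature expansion. This remains true if the flight time grows as any
power of $1/\epsilon$. In particular, the erased field shows the full excess
(\ref{excess}) over the factorized theory. It also shows the full $\epsilon^2$
term of Eq.~(\ref{insitu}), which comes from the anharmonic coupling of small
oscillations. At small $q$ that term gives
$S/n=\epsilon(1+3\epsilon/4+\dots)$, which lies above the linear theory
whether the latter is written with $\mu$ or with $gn$. Discrepancies of the
kinds reported in Refs.~\cite{GGB,GBR} thus occur without deep solitons and
cannot by themselves establish their presence.

These statements have different ranges of validity. Equations (\ref{bound})
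and (\ref{simple}) apply to the trapped quantum gas and assume only
equilibrium and ballistic flight. The other results concern the uniform
classical field, which approximates a real gas only at weak coupling and high
mode occupation \cite{Jacqmin}. Equation (\ref{erase}) is informative only for
$\epsilon\ll1$. It does not dispute that thermal solitons exist, and it does
not address dips whose depth vanishes with $\epsilon$. For $\epsilon\gtrsim1$
dips are common and we do not separate their contribution, although
Eqs.~(\ref{exact}) and (\ref{boundcl}) still hold. We have made no fit to the
data of Refs.~\cite{Perrin,GGB}.

In summary, the bunching peak of an expanding gas obeys a lower bound that
follows from thermal equilibrium and the $f$-sum rule, for any interaction and
any number of atoms. For the uniform classical field the ripple spectrum is
given exactly by Eq.~(\ref{exact}) throughout the crossover, and its first
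correction to Bogoliubov theory follows from three levels of each of two
oscillators. At low temperature the peak exceeds the standard quasicondensate
prediction by a phonon term linear in temperature, while the contribution of
deep dark solitons is exponentially small.

\end{document}
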